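\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\K}{\mathbb K}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\OM}[1]{{}_{#1}\mathit{OMOD}}
\newcommand{\HM}[1]{{}_{#1}\mathit{HMOD}}

\begin{document}
\title[A short proof of Morita's theorem for C$^*$-algebras]
{A short proof of Morita's fundamental theorem for C$^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher proved that every completely contractive equivalence between the
categories of operator modules over two C$^*$-algebras is the Haagerup
tensor product with a strong Morita equivalence bimodule. We give a short
proof of the full theorem. We check directly that an equivalence functor
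has the universal property of the tensor product, and the inner products
then come from one operator inequality. No von Neumann algebras, states,
semicontinuity or operator space duality are needed. The proof extends to
all full subcategories containing the algebra and its Hilbert space
representations, and its first half applies unchanged to nonselfadjoint
operator algebras.
\end{abstract}

\maketitle

\section{Background, notation and the main theorem}

Morita's theorem says that an equivalence between the module categories of
two rings is given by tensoring with an invertible bimodule \cite{AF}. For
C$^*$-algebras $\A$ and $\B$ the appropriate bimodules are due to Rieffel.
An $\A$-$\B$-\emph{equivalence bimodule} is a bimodule $X$ which is a full
left C$^*$-module over $\A$ and a full right C$^*$-module over $\B$, with
${}_{\A}\langle x|x'\rangle x''=x\langle x'|x''\rangle_{\B}$. When there
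is one, $\A$ and $\B$ are \emph{strongly Morita equivalent}. Blecher
\cite{B1} showed that the matching categories are those of operator
modules.

His proof first shows that an equivalence preserves Hilbert spaces, using
a characterization of column space by tensor norms. It then uses Rieffel's
W$^*$-algebraic theory \cite{R} to obtain inner products with values in
the enveloping von Neumann algebras. Lower semicontinuity and a
compactness argument on the quasistate space bring these values into $\A$
and $\B$. The functor is identified with a tensor product only at the end.
The nonselfadjoint version in \cite{B2} relies on the same argument, and
we know of no other proof. Here we make the identification first, by a
formal argument, after which none of that machinery is required.

We write $[EE']$ for the closed span of the products of elements of $E$
and $E'$, and `c.a.i.' for contractive approximate identity. Operator
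spaces are complete, and $C_n(E)$ is the space of columns of length $n$
over $E$. A bilinear map $(s,t)\mapsto st$ of operator spaces is
\emph{completely contractive} if $\|st\|\le\|s\|\,\|t\|$ for all
rectangular matrices $s,t$ that can be multiplied. Since
$[s_{ij}t_{kl}]=(s\otimes I)(I\otimes t)$, the map
$t\mapsto(s\mapsto st)$ is then a complete contraction into the space of
completely bounded maps. When a single element, row or column $u$
multiplies each entry of an $m\times m$ matrix, we write $u$ for
$I_m\otimes u$.

A left \emph{operator module} over $\A$ is an operator space $W$ with a
completely contractive left action such that $W=[\A W]$. By \cite{CES}
these are, up to completely isometric isomorphism, the nondegenerate
closed submodules of the spaces $B(H)$, where $H$ carries a
$*$-representation of $\A$. They form the category $\OM{\A}$. Its morphism
spaces ${}_{\A}CB(V,W)$ consist of the completely bounded module maps,
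with the matrix norms given by $M_n(CB(V,W))=CB(V,M_n(W))$. For $w\in W$
let $r_w:\A\to W$ be the morphism $a\mapsto aw$.

Two classes of examples matter here. The Hilbert spaces $H$ of
nondegenerate $*$-representations form the subcategory $\HM{\A}$, and left
C$^*$-modules $W$ are also operator modules. Their respective matrix norms
are
\begin{equation}\label{gram}
\|[\zeta_{ij}]\|^2=\Big\|\Big[\sum_k\langle\zeta_{ki}|\zeta_{kj}\rangle\Big]\Big\|,
\qquad
\|[w_{ij}]\|^2=\Big\|\Big[\sum_k{}_{\A}\langle w_{ik}|w_{jk}\rangle\Big]\Big\|.
\end{equation}
Scalar inner products are linear in the second variable. The first formula
defines the \emph{column} structure, for which $C_n(H)=H^n$. We shall use
the standard fact that a contractive homomorphism from a C$^*$-algebra
into $B(H)$ preserves adjoints \cite[Appendix A.5]{BLM}. For an
equivalence bimodule $X$ and $W\in\OM{\A}$, let ${}_{\A}\K(X,W)$ be the
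closed span in ${}_{\A}CB(X,W)$ of the maps
${}_{\A}\langle\,\cdot\,|x\rangle w$, with the action $(bT)(x)=T(xb)$ of
$\B$.

Let $Y\in\OM{\B}$ have a commuting right action of $\A$, and let
$W\in\OM{\A}$. For matrices $y$ and $w$ over these spaces put
$y\odot w=[\sum_k y_{ik}\otimes w_{kj}]$. The \emph{module Haagerup tensor
product} $Y\otimes_{h\A}W$ is the operator space obtained by separating
and completing the algebraic balanced tensor product in the seminorms
\[
\|t\|=\inf\{\|y\|\,\|w\|:t=y\odot w\};
\]
see \cite[\S3.4]{BLM}. Completely contractive balanced bilinear maps on
$Y\times W$ induce complete contractions on it. It belongs to $\OM{\B}$,
because $b(y\odot w)=(by)\odot w$.

\begin{definition}
A functor is \emph{completely contractive} if it is linear and completely
contractive on each morphism space. Two such functors
$F:\OM{\A}\to\OM{\B}$ and $G:\OM{\B}\to\OM{\A}$ are \emph{operator
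equivalence functors} if $GF\cong Id$ and $FG\cong Id$, where $\cong$
denotes a natural isomorphism consisting of complete isometries. If they
exist, $\A$ and $\B$ are \emph{operator Morita equivalent}.
\end{definition}

\begin{theorem}[{Blecher \cite[Theorem 1.2]{B1}}]\label{main}
Operator Morita equivalence and strong Morita equivalence of
C$^*$-algebras coincide. Let $F,G$ be operator equivalence functors, and
give $Y=F(\A)$ and $X=G(\B)$ the right actions $ya=F(r_a)(y)$ and
$xb=G(r_b)(x)$. Then:
\begin{enumerate}
\item[(i)] $X$ is an $\A$-$\B$-equivalence bimodule and $Y$ is a
$\B$-$\A$-equivalence bimodule, with inner products that induce their
given matrix norms. Also $Y$ is unitarily equivalent to the conjugate
bimodule $\bar X$.
\item[(ii)] $F\cong Y\otimes_{h\A}-\cong{}_{\A}\K(X,-)$ and
$G\cong X\otimes_{h\B}-\cong{}_{\B}\K(Y,-)$.
\item[(iii)] $F$ and $G$ preserve $\mathit{HMOD}$ and the class of
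C$^*$-modules. On these classes the tensor products in {\rm(ii)} are the
interior tensor products.
\end{enumerate}
\end{theorem}

\medskip
\noindent{\bf Remark 1).} That strong Morita equivalence implies operator
Morita equivalence is the easy direction, due to \cite{BMP}. Here is a
proof. View an equivalence bimodule $X$ inside its linking C$^*$-algebra,
and put $Y=X^*$, $F=Y\otimes_{h\A}-$ and $G=X\otimes_{h\B}-$. These
functors are completely contractive, since
$[F(T_{kl})(y\odot w)]=(I\otimes y)\odot[T_{kl}(w)]$. The natural map
\[
\nu:GF(W)\to W,\qquad x\otimes y\otimes w\mapsto(xy)w,
\]
is a complete contraction with dense range. By fullness $\A$ has a c.a.i.\
with terms $c=xy$, where $x$ is a row over $X$ and $y$ is a column over
$Y$. The elements $cc^*$ also form a c.a.i., and $cc^*=pp^*$ for the
contractive row $p=x(yy^*)^{1/2}$ over $X$. Any matrix $t$ over $GF(W)$
satisfies $pp^*t=p\odot(p^*\odot\nu(t))$, as one sees on elementary
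tensors. In the limit $\|t\|\le\|\nu(t)\|$. So $GF\cong Id$, and
symmetrically $FG\cong Id$. It remains to prove (i)--(iii), which we do in
\S\S2 and 3.

\medskip
\noindent{\bf Remark 2).} The step we believe to be new is the universal
property in Lemma \ref{univ}. It is modelled on the theorem of Eilenberg
and Watts for rings \cite{E,W}. The canonical map from the Haagerup tensor
product to $F(W)$ was shown in \cite[Lemma 2.6]{B2} to be completely
contractive with dense range, but the proof there that it is isometric
depends on the main theorem of \cite{B1}. Lemma \ref{univ} constructs its
inverse directly.

The other ingredients have precedents, although we prove them all. Lemma
\ref{basic}, the embedding of $F(W)$ in ${}_{\A}CB(X,W)$, and the maps in
Lemma \ref{rep} occur in \cite{B1}. Factored approximate identities, and
their use to recognize Hilbert spaces and C$^*$-modules, come from
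Blecher, Muhly and Paulsen \cite{BMP} and from \cite{B0}. In particular,
\S3 amounts to a direct proof, in our setting, of two known results:
Morita contexts of C$^*$-algebras in the sense of \cite{BMP} are
equivalences in Rieffel's sense, and the Haagerup and interior tensor
products agree \cite{B0}.

\section{Preliminary lemmas}

Fix $F,G,X,Y$ as in the theorem, and let $\omega_W:GF(W)\to W$ be the
given natural isomorphism. The letters $V,W$ denote objects of $\OM{\A}$,
and $\Hom(V,W)$ stands for ${}_{\A}CB(V,W)$.

\begin{lemma}\label{basic}
The functors $F$ and $G$ are completely isometric bijections on morphism
spaces. The map $w\mapsto r_w$ is a complete isometry of $W$ into
$\Hom(\A,W)$, and likewise over $\B$.
\end{lemma}

\begin{proof}
On morphisms, $GF$ and $FG$ are conjugation by completely isometric
isomorphisms, so they are completely isometric bijections. Hence the
complete contractions $F$ and $G$ are complete isometries. As $GF$ is onto
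and $G$ is one-to-one, $F$ is onto, and similarly for $G$. The map
$w\mapsto r_w$ is completely contractive because the action is. It is
completely isometric because $r_w(e)\to w$ as $e$ runs through a c.a.i.
\end{proof}

We now regard all the elements involved as morphisms in the one category
$\OM{\A}$, so that every associativity relation will be automatic. For
morphisms in this category we write $ST$ for $T\circ S$. For $w\in W$,
$b\in\B$ and $z\in F(W)$ we make the identifications
\begin{gather*}
w=r_w\in\Hom(\A,W),\qquad b=G(r_b)\in\Hom(X,X),\\
z=\omega_W\circ G(r_z)\in\Hom(X,W).
\end{gather*}
They are completely isometric by Lemma \ref{basic}.

\begin{lemma}\label{dict}
These identifications turn the products of $\A$ and $\B$, and their
actions on $W$ and $F(W)$, into products of morphisms. For $T\in\Hom(W,V)$
we have
\begin{equation}\label{act}
T(w)=wT,\qquad F(T)(z)=zT.
\end{equation}
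Moreover $F(X)=\B$ as subspaces of $\Hom(X,X)$.
\end{lemma}

\begin{proof}
We have $T\circ r_w=r_{T(w)}$, and in particular $r_w\circ r_a=r_{aw}$.
This gives the assertions about $\A$ and $W$. For those about $\B$ and
$F(W)$, apply $G$ to the same identities over $\B$ and use
$\omega_V\circ GF(T)=T\circ\omega_W$.

Let $(Z,\theta)$ be either $(\B,Id_X)$ or $(F(X),\omega_X)$. The elements
of $\Hom(X,X)$ are the maps $S=\theta\circ G(S')$ with
$S'\in{}_{\B}CB(\B,Z)$, and $bS=\theta\circ G(r_{S'(b)})$. The elements
$S'(b)$ include all $bz$, so they span a dense subspace of $Z$. Thus in
both cases $Z$ is identified with $[\B\Hom(X,X)]$.
\end{proof}

By \eqref{act} we have products
\[
yw=F(r_w)(y)\in F(W),\qquad xz=\omega_W(G(r_z)(x))\in W,
\]
for $y\in Y$, $x\in X$, $w\in W$ and $z\in F(W)$. In particular
$XY\subset\A$ and $YX\subset\B$. The products $ya$ and $xb$ are the right
actions named in the theorem.

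\begin{lemma}\label{univ}
The product $Y\times W\to F(W)$ is completely contractive. Let
$Z\in\OM{\B}$, and let $\varphi:Y\times W\to Z$ be a completely
contractive $\A$-balanced bilinear map which is $\B$-linear in the first
variable. Then there is exactly one morphism $U:F(W)\to Z$ with
$U(yw)=\varphi(y,w)$, and it is completely contractive.
\end{lemma}

\begin{proof}
For matrices $x,y,w$ over $X,Y,W$ we have
\[
[x_{rs}(yw)_{ij}]=[x_{rs}y_{ik}]\,(I\otimes w).
\]
The first factor on the right is a matrix over $\A$ of norm at most
$\|x\|\,\|y\|$, since $Y\subset\Hom(X,\A)$. As $W$ is an operator module,
the left side has norm at most $\|x\|\,\|y\|\,\|w\|$. The supremum over
$\|x\|\le1$ gives $\|yw\|\le\|y\|\,\|w\|$.

Since $Z\cong FG(Z)$, we may suppose that $Z=F(V)$. For each $w$, the map
$\varphi(\cdot,w)$ is a morphism $F(\A)\to F(V)$. By Lemma \ref{basic} it
is $F(S_w)$ for a unique $S_w\in\Hom(\A,V)$, that is,
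\[
\varphi(y,w)=yS_w\qquad(y\in Y).
\]
The map $w\mapsto S_w$ is linear and completely contractive, because
$w\mapsto\varphi(\cdot,w)$ is. Since $\varphi$ is balanced,
$yS_{aw}=yaS_w$ for all $y$, whence $S_{aw}=aS_w$. This lies in $V$ by
\eqref{act}. But $W=[\A W]$, and $V$ is closed in $\Hom(\A,V)$, so
$S_w\in V$ for every $w$. Thus $T(w)=S_w$ defines a completely contractive
morphism $T:W\to V$, and $U=F(T)$ satisfies $U(yw)=ywT=\varphi(y,w)$.

For uniqueness, every morphism $F(W)\to F(V)$ has the form $F(R)$. If it
kills all products $yw$, then $F(wR)=0$ for each $w$. Hence $wR=0$ for
each $w$, and $R=0$.
\end{proof}

\begin{proposition}\label{tensor}
The maps
\begin{align*}
\mu:Y\otimes_{h\A}W&\to F(W), & y\otimes w&\mapsto F(r_w)(y),\\
X\otimes_{h\B}Z&\to G(Z), & x\otimes z&\mapsto G(r_z)(x),
\end{align*}
are completely isometric module isomorphisms, natural in $W\in\OM{\A}$ and
in $Z\in\OM{\B}$.
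\end{proposition}

\begin{proof}
By Lemma \ref{univ}, $\mu$ is a completely contractive morphism, and it is
natural by \eqref{act}. Apply that lemma to $\varphi(y,w)=y\otimes w$,
with values in the operator $\B$-module $Y\otimes_{h\A}W$. We get a
complete contraction $U$ with $U(yw)=y\otimes w$. Then $U\circ\mu=Id$ by
density, and $\mu\circ U=Id$ by the uniqueness in the lemma. For the
second map, interchange $F$ and $G$.
\end{proof}

Taking $Z=\B$ shows that $X=[X\B]$. Taking $Z=F(W)$ and composing with
$\omega_W$ shows that the product $X\times F(W)\to W$ is completely
contractive and induces $X\otimes_{h\B}F(W)\cong W$. In particular,
multiplication gives
\begin{equation}\label{context}
Y\otimes_{h\A}X\cong F(X)=\B,\qquad X\otimes_{h\B}Y\cong\A.
\end{equation}

\begin{lemma}\label{cai}
There are c.a.i.'s $f_\beta=u_\beta v_\beta$ for $\B$ and
$e_\alpha=p_\alpha q_\alpha$ for $\A$, where $u_\beta,p_\alpha$ are finite
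contractive rows over $Y,X$ respectively, and $v_\beta,q_\alpha$ are
contractive columns over $X,Y$ respectively. For matrices $z$ over $F(W)$
and $w$ over $W$,
\begin{equation}\label{norm}
\|z\|=\lim_\beta\|v_\beta z\|,\qquad \|w\|=\lim_\alpha\|q_\alpha w\|.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{context} and the definition of the Haagerup norm, the products
$uv$ of the stated kind are dense in the unit ball of $\B$. So a c.a.i.\
can be chosen among them. Then
$\|f_\beta z\|\le\|v_\beta z\|\le\|z\|$ and $f_\beta z\to z$. The argument
for $\A$ is the same.
\end{proof}

\section{Completion of the proof}

\begin{lemma}\label{hilb}
If $H\in\HM{\A}$ then $F(H)\in\HM{\B}$, with inner product
$\langle\eta|\eta'\rangle=\lim_\beta\langle v_\beta\eta|v_\beta\eta'\rangle$.
\end{lemma}

\begin{proof}
Each linear map $\eta\mapsto v_\beta\eta$ takes $F(H)$ into a column
Hilbert space $C_n(H)$. By \eqref{norm} the parallelogram law passes to
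the limit, so $F(H)$ is a Hilbert space. Polarization gives the stated
inner product. By \eqref{norm} again, the first formula in \eqref{gram}
passes to the limit, so $F(H)$ has the column structure. The action of
$\B$ is contractive and nondegenerate, hence is a nondegenerate
$*$-representation.
\end{proof}

Now fix any faithful $H\in\HM{\A}$, and put $K=F(H)$. Left multiplication
defines four maps
\[
\A\to B(H),\qquad \B\to B(K),\qquad Y\to B(H,K),\qquad X\to B(K,H),
\]
all of which we call $\pi$. By associativity, $\pi(st)=\pi(s)\pi(t)$
whenever $st$ is defined.

\begin{lemma}\label{rep}
The four maps $\pi$ are complete isometries.
\end{lemma}

\begin{proof}
They are complete contractions, since the products are completely
contractive and $C_n(H)=H^n$, $C_n(K)=K^n$. On $\A$, the map $\pi$ is a
faithful $*$-representation, hence a complete isometry. Let $y,x,b$ be
matrices over $Y,X,\B$, and suppress the index $\beta$. The matrices $vy$,
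$xu$ and $vbu$ have entries in $\A$, so
\begin{align*}
\|fy\|&\le\|vy\|=\|\pi(v)\pi(y)\|\le\|\pi(y)\|,\\
\|xf\|&\le\|xu\|=\|\pi(x)\pi(u)\|\le\|\pi(x)\|,\\
\|fbf\|&\le\|vbu\|=\|\pi(v)\pi(b)\pi(u)\|\le\|\pi(b)\|.
\end{align*}
The left sides converge to $\|y\|$, $\|x\|$ and $\|b\|$; for the second
recall that $X=[X\B]$.
\end{proof}

We may therefore drop $\pi$ and view $\A,\B,X,Y$ as closed spaces of
Hilbert space operators. The involutions of $\A$ and $\B$ are then the
operator adjoint.

\begin{theorem}\label{adj}
We have $Y=X^*$, and $v_\beta^*v_\beta y\to y$ for every $y\in Y$.
\end{theorem}

\begin{proof}
Since $f=uv$ with $u$ and $v$ contractions,
\[
f^*f\le v^*v\le 1\quad\text{in }B(K).
\]
Hence for $y\in Y$,
\[
\|y-v^*vy\|^2\le\|y^*(1-v^*v)y\|\le\|y^*y-(fy)^*(fy)\|\longrightarrow0.
\]
The column $vy$ has entries in $\A$, and $X^*\A=(\A X)^*\subset X^*$. So
$v^*vy\in X^*$, and therefore $y\in X^*$. In the same way
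$e^*e\le q^*q\le1$ gives $x=\lim q^*(qx)\in Y^*$ for $x\in X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) By Theorem \ref{adj} and \eqref{context}, $[XX^*]=\A$ and
$[X^*X]=\B$. Thus $X$ is an equivalence bimodule for
${}_{\A}\langle x|x'\rangle=xx'^*$ and $\langle x|x'\rangle_{\B}=x^*x'$.
The same formulae make $Y=X^*$ its conjugate. By Lemma \ref{rep} and the
C$^*$-identity, these inner products induce the given matrix norms.

(ii) The tensor product descriptions are Proposition \ref{tensor}. It
also shows that $F(W)=[YW]=[X^*W]$ inside $\Hom(X,W)$. The morphism $x^*w$
sends $x'$ to $(x'x^*)w={}_{\A}\langle x'|x\rangle w$. So $F(W)$ is
exactly ${}_{\A}\K(X,W)$, and this identification is $\B$-linear and
natural by Lemma \ref{dict}.

Likewise $w\mapsto F(r_w)$ is a natural $\A$-linear complete isometry of
$W=[XF(W)]$ into ${}_{\B}CB(Y,F(W))$. It sends $xz$ to
${}_{\B}\langle\,\cdot\,|x^*\rangle z$, so its range is
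${}_{\B}\K(Y,F(W))$. Put $W=G(Z)$ and use $FG\cong Id$.

(iii) Let $L\in\HM{\A}$. By Lemma \ref{hilb}, $F(L)=[YL]$ lies in
$\HM{\B}$, and by Theorem \ref{adj} its inner product is
\[
\langle y\zeta|y'\zeta'\rangle
=\lim_\beta\langle\zeta|(v_\beta y)^*(v_\beta y')\zeta'\rangle
=\langle\zeta|(y^*y')\zeta'\rangle.
\]
This is the inner product of the interior tensor product.

Let $W$ be a left C$^*$-module over $\A$. The interior tensor product
\cite[Chapter 4]{L} of $Y$ and $W$ is the left C$^*$-module over $\B$
defined by
\[
{}_{\B}\langle y\otimes w|y'\otimes w'\rangle
=y\,{}_{\A}\langle w|w'\rangle\,y'^*.
\]
For a matrix $t$ over the algebraic tensor product put
$g=[\sum_k{}_{\B}\langle t_{ik}|t_{jk}\rangle]$, so that the interior norm
of $t$ is $\|g\|^{1/2}$. By \eqref{gram},
$\|v_\beta\mu(t)\|^2=\|v_\beta gv_\beta^*\|$, which lies between
$\|f_\beta gf_\beta^*\|$ and $\|g\|$. Now \eqref{norm} gives
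$\|\mu(t)\|^2=\|g\|$. Thus $F(W)\cong Y\otimes_{h\A}W$ is the interior
tensor product, completely isometrically, and so is a C$^*$-module.

For $G$, identify $Z$ with $F(W)$, where $W=G(Z)$. The proof of Lemma
\ref{hilb} and the last two paragraphs then apply to $W=[XZ]$, with
$q_\alpha,e_\alpha$ in place of $v_\beta,f_\beta$ and the second formula
of \eqref{norm} in place of the first.
\end{proof}

\medskip
\noindent{\bf Addenda.} 1) Remark 2 of \cite{B1} extends the theorem to
subcategories with certain closure properties. None are needed:
\emph{conclusions {\rm(i)--(iii)} hold for operator equivalence functors
between any full subcategories of $\OM{\A}$ and $\OM{\B}$ which contain
$\mathit{HMOD}$ and the respective algebra.}

Indeed, the only step that required a further object was the proof of
Proposition \ref{tensor}, which applied Lemma \ref{univ} to
$E=Y\otimes_{h\A}W$. We replace it as follows. Every operator module is
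normed by its completely contractive morphisms into objects of
$\mathit{HMOD}$: represent it concretely and evaluate at unit vectors. By
Lemma \ref{univ}, each such morphism on $E$ factors contractively through
$\mu$, so $\mu$ is isometric. If $\mu$ were not onto, the operator module
$F(W)/\mu(E)$ would have a nonzero morphism into an object of $\HM{\B}$,
contrary to the uniqueness in that lemma. So $\mu$ is a surjective
isometry, as is its counterpart for $G$. This suffices for Lemma
\ref{cai}. Finally, the identity
$f_\beta t=u_\beta\odot(v_\beta\mu(t))$, for matrices $t$ over $E$, shows
that $\mu$ is completely isometric.

\smallskip
2) No involution was used in \S2, so that section holds for all operator
algebras with a c.a.i. It shows that $X$ and $Y$ are operator bimodules
satisfying \eqref{context}, which is strong Morita equivalence as defined
in \cite[Definition 1.2]{B2}, and that $F$ and $G$ are the associated
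tensor product functors. This proves the hard implication of the main
theorem of \cite{B2} without C$^*$-dilations.

\begin{thebibliography}{99}

\bibitem{AF} F. W. Anderson and K. R. Fuller, \emph{Rings and categories
of modules}, 2nd ed., Graduate Texts in Math. 13, Springer, 1992.

\bibitem{B0} D. P. Blecher, \emph{A new approach to Hilbert
C$^*$-modules}, Math. Ann. 307 (1997), 253--290.

\bibitem{B1} D. P. Blecher, \emph{On Morita's fundamental theorem for
C$^*$-algebras}, Math. Scand. 88 (2001), 137--153. Numbering as in
arXiv:math/9906082.

\bibitem{B2} D. P. Blecher, \emph{A Morita theorem for algebras of
operators on Hilbert space}, J. Pure Appl. Algebra 156 (2001), 153--169.
Numbering as in arXiv:math/9906080.

\bibitem{BLM} D. P. Blecher and C. Le Merdy, \emph{Operator algebras and
their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{BMP} D. P. Blecher, P. S. Muhly and V. I. Paulsen,
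\emph{Categories of operator modules (Morita equivalence and projective
modules)}, Mem. Amer. Math. Soc. 143 (2000), no. 681.

\bibitem{CES} E. Christensen, E. G. Effros and A. M. Sinclair,
\emph{Completely bounded multilinear maps and C$^*$-algebraic cohomology},
Invent. Math. 90 (1987), 279--296.

\bibitem{E} S. Eilenberg, \emph{Abstract description of some basic
functors}, J. Indian Math. Soc. 24 (1960), 231--234.

\bibitem{L} E. C. Lance, \emph{Hilbert C$^*$-modules}, London Math. Soc.
Lecture Note Ser. 210, Cambridge University Press, 1995.

\bibitem{R} M. A. Rieffel, \emph{Morita equivalence for C$^*$-algebras and
W$^*$-algebras}, J. Pure Appl. Algebra 5 (1974), 51--96.

\bibitem{W} C. E. Watts, \emph{Intrinsic characterizations of some
additive functors}, Proc. Amer. Math. Soc. 11 (1960), 5--8.

\end{thebibliography}

\end{document}
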